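\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\bV}{\overline{V}}
\newcommand{\bW}{\overline{W}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Frobenius manifolds uniformized by their periods]{Semi-simple Frobenius manifolds uniformized by their periods}
\author{Claude}
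\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubrovin and Milanov asked which semi-simple Frobenius manifolds are uniformized by their period maps. We answer this for manifolds of dimension at least $3$ with complete unit vector field and an irreducible system of reflection vectors. The monodromy group acts properly discontinuously on the period domain exactly in the finite, affine and elliptic cases. If the intersection pairing is non-degenerate, the period map is invertible exactly for Saito's orbit spaces, one further series of type $D$, and their inversions. We also show that the semi-simple quantum cohomology of a variety of dimension at least $2$ is never uniformized by its periods.
\end{abstract}
\maketitle

\section{Introduction}
Milanov \cite{Mi} inverted the period map of the quantum cohomology of $\PP^2$ by quasi-modular forms, in a neighborhood of the small quantum locus. He presented this as a test case for a problem about all semi-simple Frobenius manifolds. The general problem is the subject of this paper. We describe it in this section and state the results in Section \ref{sec:results}.

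\subsection{The second structure connection}\label{sec:setting}
Let $M$ be a semi-simple Frobenius manifold of dimension $N$ and conformal dimension $D$, with pairing $(\ ,\ )$, product $\bullet$, unit $\one$ and Euler field $E$ (see \cite{Du1}). A Frobenius structure always extends along the whole flow of $\one$. As in \cite{Mi}, we therefore take $M=\CC\times B$, and we write $(b,\lambda)$ for the point $b-\lambda\one$. We shrink $B$ to a small ball on which the eigenvalues $u_1(b),\dots,u_N(b)$ of $E\bullet$ are distinct. This makes the monodromy group and the period domain smaller, so the obstructions found below also apply to any larger $B$.

The functions $v_i=u_i(b)-\lambda$ are canonical coordinates. Put $\partial_i=\partial/\partial v_i$ and $\eta_i=(\partial_i,\partial_i)$. The $\eta_i$ have no zeros and do not depend on $\lambda$. The \emph{intersection form}
\begin{equation}\label{form}
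(f|g)=\sum_{i=1}^N \frac{\lambda-u_i}{\eta_i}\,\partial_if\,\partial_ig
\end{equation}
is the inverse of a flat metric on the complement $M'$ of the \emph{discriminant} $\prod_i(\lambda-u_i)=0$. A \emph{period} is a function on the universal cover of $M'$ that is affine for this metric. The periods form a space $\Per$ of dimension $N+1$. On it \eqref{form} is a constant pairing whose radical is the line of constants. The gradients of the periods with respect to $(\ ,\ )$ are the horizontal sections of the second structure connection, which is Fuchsian at $\lambda=\infty$. In particular, periods have moderate growth there.

\subsection{Periods and reflection vectors}
Near $\lambda=u_i$ put $y=(\lambda-u_i)^{1/2}$. The flat metric becomes $4\eta_i\,dy^2-\sum_{j\neq i}\eta_j\,dv_j^2/v_j$, which is holomorphic and non-degenerate at $y=0$. So the flat coordinates extend to coordinates on the local double cover, and $y\mapsto -y$ is an orthogonal reflection. The local monodromy is thus
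\[
r_\alpha(f)=f-(f|\alpha)\alpha,\qquad (\alpha|\alpha)=2,
\]
where $\alpha$ is a period equal to $y$ times a unit. A system of simple loops generating $\pi_1(M')$ gives such periods $\alpha_1,\dots,\alpha_N$. Their reflections generate the \emph{monodromy group} $W$, and the monodromy at infinity is $c=r_{\alpha_1}\cdots r_{\alpha_N}$. The elements of $R=W\{\pm\alpha_1,\dots,\pm\alpha_N\}$ are the reflection vectors. We call them \emph{roots}. We say that $R$ is \emph{irreducible} if it is not a union of two non-empty orthogonal subsets.

Let $\hM\to M$ be the covering with group $W$, ramified to order $2$ along the discriminant. Periods are holomorphic functions on $\hM$, and evaluation defines the \emph{period map}
\[
Z:\hM\to\{z\in\Per^*\ |\ z(1)=1\}\cong\CC^N .
\]
It is a $W$-equivariant local biholomorphism. We write $\hO$ for its image. The \emph{period domain} $\Omega\subset\hO$ is the image of the complement of the ramification divisor. The \emph{mirror} of a root $\alpha$ is the hyperplane $\{\alpha=0\}\subset\CC^N$. For $b\in B$, we denote by $\Sigma_b\subset\hM$ the connected Riemann surface lying over the $\lambda$-line through $b$.

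The period map of \cite{Mi} records only the values of the periods in the span of $R$. If the matrix $(\alpha_i|\alpha_j)$ is non-degenerate, it coincides with $Z$. Otherwise it has rank less than $N$ and cannot be inverted.

\subsection{The ring of modular functions}
Following \cite{Mi}, a \emph{modular function} is a $W$-invariant holomorphic function on $\Omega$ whose pullback to $M'$ extends holomorphically to $M$.
\begin{definition}
The period map is \emph{invertible} if there are $N$ modular functions whose pullbacks form a coordinate system on $M$.
\end{definition}
At a point of a mirror, the normal derivative of every invariant function vanishes. Hence, if the period map is invertible, then no mirror meets $\Omega$.

\subsection{Examples}\label{sec:examples}
Let $W$ be an irreducible finite Coxeter group acting on $\CC^N$, with invariant quadratic form $q$ and Coxeter number $h$. The following generically semi-simple Frobenius structures have invertible period maps by construction.
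\begin{itemize}
\item[(S)] Saito's structure on $\CC^N/W$ (\cite{Sa,Du1}). The intersection form is induced by $q$. The unit is $\partial/\partial p$, where $p$ is the basic invariant of degree $h$.
\item[(D)] Let $W$ be of type $D_N$. As basic invariants take $z_1\cdots z_N$ and the elementary symmetric functions $e_1,\dots,e_{N-1}$ of the $z_i^2$. For $1\le m\le N-2$ there is a Frobenius structure on $\{z_1\cdots z_N\ne0\}/W$ with the same intersection form and with unit $\partial/\partial p$, $p=e_m$ (\cite{Zu}). Its superpotential is $x^{2m-2N}\prod_i(x^2-z_i^2)$.
\item[(I)] If $p$ has degree greater than $2$, then Dubrovin's inversion symmetry \cite[Appendix B]{Du1} applies to (S) and (D). It preserves the canonical coordinates and divides the metrics by $q^2$, so the new period map is $z/q(z)$. See also \cite{MS,AD}.
\end{itemize}
In (S) and (D), the line through a generic point $x$ in the direction $\partial/\partial p$ meets the image of the mirrors in $N$ points $x_i$. The canonical coordinates of $x$ are the differences $p(x)-p(x_i)$.

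Examples with degenerate $(\alpha_i|\alpha_j)$ are the orbit spaces of extended affine Weyl groups \cite{DZ}, among them the quantum cohomology of $\PP^1$, and the orbit spaces of Jacobi groups \cite{Be}.

\subsection{The uniformization problem}
In his ICM address, Dubrovin expressed the hope that for a semi-simple Frobenius manifold with good analytic properties, the monodromy group acts discretely on a domain in $\CC^N$, and the manifold is a branched covering of the quotient \cite[Section 5]{Du2}. The monodromy groups listed there are those of the orbit spaces above and that of $\PP^2$. Milanov \cite[Section 1.3]{Mi} asked for a classification of the manifolds for which $W$ acts properly discontinuously on $\Omega$ and the quotient recovers $M$. Hertling \cite{He} characterized the family (S) by polynomiality of the potential. Xiong and Zhou \cite{XZ}, motivated by \cite{Mi}, recently used Hecke triangle groups to uniformize the $\lambda$-line for projective spaces. We know of no earlier classification in terms of the period map.

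We show that, in the setting of Section \ref{sec:setting}, there are no irreducible cases beyond the finite, affine and elliptic ones when $N\ge3$. The idea is as follows. If the action is properly discontinuous, then every limit of roots is a period without zeros. The maximum principle on the $\lambda$-line then forces all roots to tend to $0$ at infinity, unless the group is essentially finite. This decay is impossible on an open set of lines.

The link between the degree of a section of a flat bundle and its zeros against a limit set is known from the study of Lyapunov exponents. See Deroin--Dujardin \cite{DD}, Eskin--Kontsevich--M\"oller--Zorich \cite{EKMZ}, Costantini \cite{Co} and Yu--Zhang \cite{YZ}. Proposition \ref{prop:liouville} was suggested by this work, although its proof uses no ergodic theory.

\section{The classification}\label{sec:results}
Let $V$ be the span of $R$, let $V_0$ be the radical of the pairing on $V$, and let $\bW$ be the image of $W$ in the orthogonal group of $\bV=V/V_0$. The elements of $V_0$ are $W$-invariant. So they are holomorphic functions on $M$, polynomial in $\lambda$. We denote by $q$ the quadratic form on $\bV^*$ dual to the pairing.

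\subsection{Discontinuous monodromy}
For a root $\alpha$, define the translation group
\[
L_\alpha=\{w\alpha-\alpha\ |\ w\in\ker(W\to\bW)\}\subset V_0 .
\]
\begin{theorem}\label{t1}
Suppose that $R$ is irreducible and $N\ge3$. The following are equivalent.

a) $W$ acts properly discontinuously on $\Omega$.

b) The mirrors are locally finite in $\Omega$.

c) $\bW$ is finite, and for some (equivalently, every) root $\alpha$, evaluation at each point of $M$ embeds $L_\alpha$ in $\CC$ as a discrete subgroup.

If these hold, then $W$ acts properly discontinuously on $\hO$. If $L_\alpha=0$, then $W$ is a finite Coxeter group. Otherwise $\bW$ is a Weyl group.
\end{theorem}
We call the cases where $L_\alpha$ has rank $0$, $1$ and $2$ \emph{finite}, \emph{affine} and \emph{elliptic}. In each of them $Z$ induces a map $M\to\hO/W$ with discrete fibers, as in Dubrovin's picture. No assumption is made on the spectrum of $M$.

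\subsection{Invertible period maps}
\begin{theorem}\label{t2}
Suppose that $R$ is irreducible, $N\ge3$, and the matrix $(\alpha_i|\alpha_j)$ is non-degenerate.

a) If $W$ is infinite, then every $W$-invariant meromorphic function on $\Omega$ is locally a function of $q$. The pullback of $q$ to $M$ is $-4(E,\one)/(1-D)^2$.

b) The period map is invertible, after shrinking $B$, if and only if $M$ is locally isomorphic to one of the manifolds {\rm(S), (D), (I)}, up to constant rescalings of the unit and the metric.
\end{theorem}

\subsection{Inversion along a line}
The inverse constructed in \cite{Mi} is a germ along the image of the small quantum locus, so it is compatible with Theorem \ref{t2}. The next result says where such a germ can exist.
\begin{theorem}\label{t3}
Suppose that $R$ is irreducible, $\bW$ is infinite, and $r=\dim\bV\ge3$. Let $b\in B$ be such that $W$ acts properly discontinuously on an invariant open set containing $Z(\Sigma_b)$.

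a) On $\Sigma_b$ every root tends to $0$ as $\lambda\to+\infty$. The elements of $V_0$ and the function $q\circ Z$ vanish on $\Sigma_b$.

b) Suppose that the roots span a real form $\bV_\RR$ of $\bV$ and that $\bW$ is a lattice in $O(\bV_\RR)$. Then the signature is $(r-2,2)$, and $Z$ maps $\Sigma_b$ to the cone
\[
\{z\in\bV^*\ |\ (z|z)=0,\ (z|\bar z)<0\}
\]
over the Hermitian symmetric domain of type IV.
\end{theorem}
For $\PP^2$ we have $q\circ Z=4t_3$, where $t_3$ is the coordinate of the point class. Thus the small quantum locus is the only place where an inverse can exist along a whole line. On the full period domain, the modular functions depend on $t_3$ alone.

\subsection{Quantum cohomology}
In \cite[Section 1.4]{Mi} it is suggested that the twisted period maps $(I^{(n)},\one)$ with $n=-\frac12-\frac1k$ might also be used for uniformization. We recall them in Section \ref{sec:qh}. The value $k=2$ gives the periods above.
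\begin{theorem}\label{t4}
Let $X$ be a smooth projective variety of dimension $D\ge2$ whose big quantum cohomology converges near the large radius limit and is generically semi-simple. Let $M$ be any open subset of it as in Section \ref{sec:setting}.

a) The action of $W$ on $\Omega$ is not properly discontinuous, and the period map is not invertible.

b) The same holds for the twisted period maps with $k\ge3$.

c) If $X=\PP^D$ and $D\ge4$, then the period map has no inverse even on a neighborhood of the image of the small quantum locus.
\end{theorem}
The proof does not assume Dubrovin's conjecture on exceptional collections, nor that $R$ is irreducible.

\begin{remark}
For reducible $R$ we obtain only necessary conditions, one for each component (Proposition \ref{prop:acc}). Our results also say nothing about subdomains on which $\lambda$ is bounded. There the period map can be invertible in further cases, as for triangle singularities \cite{Lo}.
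\end{remark}

\section{Periods without zeros}
This section contains the analytic part of the argument and the proof of Theorem \ref{t3}.

\subsection{Zeros and exponents}
\begin{lemma}\label{le:near}
Let $\xi\ne0$ be a period with a zero on $\hM$. Then every period close to $\xi$ has a zero on $\hM$. If $\{\xi=0\}$ does not meet $\Omega$, then $\xi$ is proportional to a root, and all other hyperplanes close to $\{\xi=0\}$ meet $\Omega$.
\end{lemma}
\begin{proof}
The first claim holds because $\hO$ is open. For the second, a zero $x$ of $\xi$ must be a ramification point. Near $x$ the ramification divisor is the zero set of a root $\alpha$. So $\Omega$ contains a neighborhood of $Z(x)$ with the mirror of $\alpha$ removed.
\end{proof}

For the rest of this section fix $b\in B$. Choose a holomorphic map from a half-plane $\Re s>s_0$ to $\Sigma_b$ such that $\lambda=e^s$, and regard periods as functions of $s$. A period \emph{decays} if it is $O(e^{-\epsilon s})$ for some $\epsilon>0$ as $s\to+\infty$ along the real axis. The decaying periods form a linear subspace $U_b$.

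\begin{lemma}\label{le:exp}
On the set of periods $f$ without zeros on $\Sigma_b$ there is a locally constant function $a(f)$ such that $f'(s)/f(s)\to a(f)$ as $\Re s\to\infty$, uniformly in $f$ and in $\Im s$. Such an $f$ decays if and only if $\Re a(f)<0$.
\end{lemma}
\begin{proof}
By Fuchs's theorem, for large $\Re s$ all periods solve one scalar equation
\[
f^{(n)}+c_1(s)f^{(n-1)}+\dots+c_n(s)f=0
\]
whose coefficients are holomorphic in $e^{-s}$ at $0$. Let $A$ be the finite set of characteristic roots of the limiting equation with constant coefficients.

Take periods $f_j$ without zeros and points $s_j$ with $\Re s_j\to\infty$. Divide $f_j(s+s_j)$ by the norm of its $(n-1)$-jet at $s=0$. A subsequence converges, locally uniformly on $\CC$, to a non-zero solution of the limiting equation. The limit has exponential type, and it has no zeros by Hurwitz's theorem. So it is a multiple of $e^{as}$ with $a\in A$.

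It follows that the distance from $f'/f$ to $A$ tends to $0$ uniformly. Since a half-plane is connected, $f'/f$ stays near a single point $a(f)\in A$. This point can be read off from the value of $f'/f$ at one fixed large $s$, so it is locally constant in $f$. The last claim follows by integration.
\end{proof}

\subsection{A Liouville theorem}
We write $\xi\in\Lambda$ for a vector whose line belongs to a set $\Lambda$ in projective space.
\begin{proposition}\label{prop:liouville}
Let $Y\subset\Per$ be an invariant subspace, and let $\Lambda\subset\PP(Y)$ be a compact invariant set of periods without zeros on $\Sigma_b$. Let $F$ be an $l$-linear form on $Y$, not identically zero on $\Lambda^l$, such that $|F|$ is $W$-invariant. Suppose that no element of $\Lambda$ decays. Then there are $\xi_1,\dots,\xi_l\in\Lambda$ such that the product $\xi_1\cdots\xi_l$ is constant on $\Sigma_b$, and such that the maximum
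\[
\psi(x)=\max_{\xi'_1,\dots,\xi'_l\in\Lambda}\ \frac{|F(\xi'_1,\dots,\xi'_l)|}{|\xi'_1(x)\cdots\xi'_l(x)|}>0
\]
is attained at $(\xi_1,\dots,\xi_l)$ for every $x\in\Sigma_b$.
\end{proposition}
\begin{proof}
The function $\log\psi$ is continuous, subharmonic and $W$-invariant. So it descends to a subharmonic function of $\lambda\in\CC$. Let $\epsilon>0$. By Lemma \ref{le:exp} and compactness, $\log|\xi(s)|\ge-\epsilon\Re s-C_\epsilon$ for all unit vectors $\xi\in\Lambda$, when $|\Im s|\le\pi$ and $\Re s$ is large. Hence $\log\psi\le o(\log|\lambda|)$, and $\psi$ is constant.

Choose $\xi_1,\dots,\xi_l$ attaining the maximum at one point. The holomorphic function $1/(\xi_1\cdots\xi_l)$ has maximal modulus there, so it is constant.
\end{proof}

\subsection{Infinite reflection groups}\label{sec:groups}
From here to the end of Section \ref{sec:acc}, $R$ may be reducible. We fix one of its irreducible components and use $V,V_0,\bV,\bW,q$ for that component. All roots are taken from it. The module $\bV$ is irreducible, because an invariant subspace either contains a root, and then all roots, or is orthogonal to all roots.

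Let $\alpha,\beta$ be roots with $(\alpha|\beta)=\mu+\mu^{-1}\neq\pm2$ and $|\mu|\ge1$. Their span has an isotropic basis $e_\pm$ such that
\[
(e_+|e_-)=1,\qquad \alpha=e_++e_-,\qquad\beta=\mu e_++\mu^{-1}e_- .
\]
The element $\gamma=r_\beta r_\alpha$ multiplies $e_\pm$ by $\mu^{\pm2}$ and fixes their orthogonal complement. Up to sign, the roots of the dihedral group $\langle r_\alpha,r_\beta\rangle$ are
\begin{equation}\label{dihedral}
\mu^je_++\mu^{-j}e_-,\qquad j\in\ZZ .
\end{equation}
We call the pair \emph{hyperbolic} if $|\mu|>1$, and \emph{irrational} if $|\mu|=1$ and $\mu$ is not a root of unity.

The following facts are standard in substance (compare \cite[Section 6]{BH}).
\begin{lemma}\label{le:group}
a) Let $G$ be the Zariski closure of an irreducible linear group generated by complex reflections. Then the identity component $G^0$ is irreducible or diagonalizable.

b) If $\bW$ is infinite, then there is a hyperbolic or an irrational pair.

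c) If moreover $\dim\bV\ge3$, then $\bW$ is Zariski dense in $O(\bV)$.
\end{lemma}
\begin{proof}
a) The space is a sum of irreducible $G^0$-modules, since $G^0$ is normal. Suppose that one of them, $Y$, has dimension at least $2$. Each reflection $r$ fixes a non-zero vector of $Y$, so $rY=Y$. Hence $Y$ is the whole space.

b) The numbers $(\alpha|\beta)$ lie in a finitely generated field. Such a field contains only finitely many numbers $\mu+\mu^{-1}$ with $\mu$ a root of unity. If all $(\alpha|\beta)$ have this form, then the roots have finitely many images in $\bV$, and $\bW$ is finite.

c) Take a pair as in b). The Lie algebra $\mathfrak g$ of the closure $G$ contains the operator $A$ that equals $\pm1$ on $e_\pm$ and $0$ on their orthogonal complement.

Suppose that $G^0$ is diagonalizable. Then $\CC e_\pm$ are weight spaces with opposite weights. If a reflection $r_\delta$ moves $e_+$, then $(e_+|r_\delta e_+)=-(e_+|\delta)^2\ne0$, so the weight vector $r_\delta e_+$ lies in $\CC e_-$. The same holds with the signs exchanged. So the plane spanned by $e_\pm$ is invariant, a contradiction.

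Thus $\mathfrak g$ is irreducible. Write $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ according to the eigenvalues of $\operatorname{ad}A$. By the Poincar\'e--Birkhoff--Witt theorem, $e_+$ generates $\bV$ under $\mathfrak g_{-1}$. Hence $\mathfrak g_{-1}e_+=\ker A$, which means that $\mathfrak g_{-1}=\mathfrak{so}(\bV)_{-1}$. Likewise $\mathfrak g_1=\mathfrak{so}(\bV)_1$. These two spaces generate $\mathfrak{so}(\bV)$, and $G$ contains a reflection.
\end{proof}

\subsection{Limits of roots}
Assume that a hyperbolic pair exists. Let $\Lambda\subset\PP(V)$ be the closure of the set of lines $\CC e_\pm$ of all hyperbolic pairs. It is compact and $W$-invariant. Exchanging $\alpha$ and $\beta$ exchanges the two lines, so the lines $\CC e_+$ are already dense in $\Lambda$. By \eqref{dihedral}, the hyperplane $\{e_+=0\}$ is a limit of distinct mirrors.

\begin{proposition}\label{prop:line}
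Suppose that no element of $\Lambda$ has a zero on $\Sigma_b$.

a) If $\dim\bV\ge3$, then $V\subset U_b$. The elements of $V_0$ and the function $q\circ Z$ vanish on $\Sigma_b$.

b) If $\dim\bV=2$, then $V_0=0$.
\end{proposition}
\begin{proof}
a) By Lemma \ref{le:group}, c), the lines $\CC e_-$ project to a Zariski dense subset of the isotropic quadric in $\PP(\bV)$. So, given finitely many vectors outside $V_0$, some $e_-$ is orthogonal to none of them.

First we show that some element of $\Lambda$ decays. Otherwise Proposition \ref{prop:liouville}, applied to $F=(\ |\ )$, gives $\xi_1,\xi_2\notin V_0$ whose product is constant on $\Sigma_b$. Choose a hyperbolic pair with $(\xi_1|e_-)(\xi_2|e_-)\ne0$, and fix $x\in\Sigma_b$. Since $\gamma$ acts by a deck transformation, $(\gamma^j\xi_1)(x)\,(\gamma^j\xi_2)(x)$ does not depend on $j$. On the other hand,
\begin{equation}\label{attract}
\gamma^j\xi=\mu^{2j}(\xi|e_-)\,e_++O(1),\qquad j\to+\infty,
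\end{equation}
for every $\xi$, and $e_+(x)\ne0$. This is a contradiction.

By Lemma \ref{le:exp}, the decaying elements form an open subset of $\Lambda$. It therefore contains the vector $e_+$ of some hyperbolic pair. Let $\xi\in\Lambda$ satisfy $(\xi|e_-)\ne0$. By \eqref{attract}, $\gamma^j\xi\in U_b$ for all large $j$. The span of these vectors is stable under $\gamma$, hence under $\gamma^{-1}$. So $\xi\in U_b$.

Now let $\delta$ be any root. Choose $\xi\in\Lambda$ orthogonal to none of $\delta$, $e_-$, $r_\delta e_-$. Then $\xi$ and $r_\delta\xi=\xi-(\xi|\delta)\delta$ both decay, so $\delta$ decays. This proves $V\subset U_b$. On $\Sigma_b$, the elements of $V_0$ are decaying polynomials in $\lambda$, so they vanish. Then $q\circ Z$ is defined on $\Sigma_b$. It is invariant and has moderate growth, so it is also a decaying polynomial.

b) Suppose that $V_0\ne0$, and fix a hyperbolic pair. Then $V=\CC e_+\oplus\CC e_-\oplus V_0$, and some root $\delta$ has a non-zero component in $V_0$. The elements of $W$ that are trivial on $\bV$ act on $V$ by $e_\pm\mapsto e_\pm+\tau_\pm$ with $\tau_\pm\in V_0$. The commutator of $\gamma$ and $r_\alpha r_\delta$ is such an element, and for it both $\tau_+$ and $\tau_-$ are non-zero. Conjugation by $\gamma^{\pm1}$ multiplies each of them by $\mu^2$ or $\mu^{-2}$. The closure of $\ZZ[\mu^2,\mu^{-2}]$ is a non-discrete closed subring of $\CC$, so it contains $\RR$.

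Every $\xi\in\Lambda$ outside $V_0$ is proportional to $e_+$ or $e_-$ modulo $V_0$. We conclude that there is a non-zero $\tau\in V_0$ such that $\xi+t\tau\in\Lambda$ for all real $t$. In particular $\tau\in\Lambda$.

On $\Sigma_b$, an element of $\Lambda$ lying in $V_0$ is a polynomial without zeros, hence a non-zero constant. So it does not decay. Nor does $\xi$, since otherwise $\xi+t\tau$ would decay for small $t$, and then so would $\tau$. Let $\xi_1,\xi_2$ be given by Proposition \ref{prop:liouville} with $F=(\ |\ )$, and let $\tau$ correspond to $\xi_1$. Since $(\tau|\xi_2)=0$, maximality gives $|\xi_1+t\tau|\ge|\xi_1|$ on $\Sigma_b$ for all real $t$. So $\xi_1/\tau$ is purely imaginary, and $\xi_1$ is constant on $\Sigma_b$. This is impossible, because $r_\alpha\xi_1-\xi_1$ is a non-zero multiple of $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}
a) The mirrors are locally finite in the given open set, so no limit of distinct mirrors meets it. Every mirror meets $Z(\Sigma_b)$. For an irrational pair the roots \eqref{dihedral} accumulate at $\alpha$, so there is no such pair. By Lemma \ref{le:group} there is a hyperbolic pair, and Proposition \ref{prop:line}, a) applies.

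b) By a), $\Lambda$ is disjoint from $\PP(V_0)$. Its image in $\PP(\bV)$ is thus a closed invariant set of real isotropic lines. A lattice acts minimally on the variety of such lines \cite[Lemma 8.5]{Mo}, so the image contains all of them.

Identify $\bV^*$ with $\bV$, and let $z=z'+\ii z''$ be a value of $Z$ on $\Sigma_b$. We have shown that the real subspace $z^\perp\subset\bV_\RR$ has no non-zero isotropic vector. From $q(z)=0$ we get $(z'|z'')=0$ and $(z'|z')=(z''|z'')$. This common norm is not $0$, for otherwise $z'$ and $z''$ would be isotropic vectors of $z^\perp$. So $z',z''$ span a definite plane with definite complement $z^\perp$. The two signs are opposite, since the form is indefinite. At a ramification point $z^\perp$ contains a root, so it is positive. The claim follows because $\Sigma_b$ is connected.
\qed

\section{The period domain}
We now let $b$ vary and prove Theorem \ref{t1} and Theorem \ref{t2}, a).

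\subsection{Accumulation of mirrors}\label{sec:acc}
\begin{proposition}\label{prop:acc}
Consider a component of $R$ for which $\bW$ is infinite. Then one of the following holds.

a) There is a hyperbolic or irrational pair such that the mirrors of the roots \eqref{dihedral} accumulate at a point of $\Omega$.

b) The component contains $\alpha_i$ for exactly two indices $i$, and $c$ has an eigenvalue off the unit circle.
\end{proposition}
\begin{proof}
For an irrational pair, every hyperplane $\{te_++t^{-1}e_-=0\}$ with $|t|=1$ is a limit of these mirrors. For $t\ne1$ close to $1$ it meets $\Omega$, by Lemma \ref{le:near}. So a) holds.

Suppose that a) fails. Then there is a hyperbolic pair, and none of the hyperplanes $\{e_\pm=0\}$ meets $\Omega$. The vectors $e_\pm$ are isotropic, so they are not proportional to roots. By Lemma \ref{le:near} they have no zeros on $\hM$, and neither has any element of $\Lambda$. So Proposition \ref{prop:line} applies to every $b$.

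If $\dim\bV\ge3$, we get $V_0=0$ and $q\circ Z\equiv0$. This is impossible, since a basis of $V$ is then part of a local coordinate system.

So $\dim\bV=2$ and $V_0=0$. Let $I$ be the set of indices $i$ such that $\alpha_i$ lies in the component. The reflections $r_{\alpha_i}$ with $i\in I$ exchange the lines $\CC e_\pm$, and the others fix $V$. Fix $i\in I$. Then $\partial_i\log e_+$ is a single-valued function on the curve $y^2=\prod_{j\in I}(\lambda-u_j)$. Its only finite pole is at $\lambda=u_i$, and this is a simple pole because $(e_+|\alpha_i)\ne0$.

The vector $e_+$ is an eigenvector of $c^2$. So near infinity it is a fixed power of $\lambda$ times a power series in $\lambda^{-1/2}$, with coefficients holomorphic in $b$. For generic $b$ the function $\partial_i\log e_+$ is therefore bounded at infinity, and it has degree $1$ on the compactified curve. The curve is rational, so $|I|=2$. The two roots form a hyperbolic pair, since $\bW$ is unbounded, and $c$ acts on $V$ as the product of their reflections.
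\end{proof}

\subsection{Proof of Theorem \ref{t1}}
Distinct mirrors are fixed pointwise by distinct elements of $W$. So a) implies b).

Assume b). Then $\bW$ is finite by Proposition \ref{prop:acc}. Let $\alpha$ be any root and put $L=L_\alpha$. All elements of $\alpha+L$ are roots.

If $L$ is not discrete in $V_0$, then its closure contains a line $\RR\tau$. The hyperplanes $\{\alpha+t\tau=0\}$ are then limits of distinct mirrors, and they meet $\Omega$ for small $t\ne0$. This contradicts b), so $L$ is discrete in $V_0$.

If the condition in c) fails at a point $x$, there are distinct $\tau_j\in L$ with $\tau_j(x)\to0$. They tend to infinity in $V_0$. So a subsequence of the lines $\CC(\alpha+\tau_j)$ converges to a line $\CC\tau\subset V_0$ with $\tau(x)=0$. By Lemma \ref{le:near}, the hyperplane $\{\tau=0\}$ meets $\Omega$. This again contradicts b). Hence c) holds for every root.

Now assume c) for one root $\alpha$. Put $W_1=\ker(W\to\bW)$, and let $W_0\subset W_1$ be the kernel of the action on $V$. For all $\beta\in W\alpha$ we have $L_\beta=L$, and these $\beta$ span $\bV$.

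The group $W$ acts on $V/\operatorname{span}L$ through the finite group $\bW$. So $V_0/\operatorname{span}L$ has an invariant complement, and this complement contains all roots. Hence $V_0=\operatorname{span}L$.

For $w\in W_1$ and $\beta,\beta'\in W\alpha$, the commutator $wr_\beta w^{-1}r_\beta$ moves $\beta'$ by $(\beta|\beta')(w\beta-\beta)$. So $(\beta|\beta')L\subset L$. The number $(\beta|\beta')$ is real, because $\bW$ is finite. If $L\neq0$, it is therefore an integer, and $\bW$ is a Weyl group.

Let $K\subset\hO$ be compact. By c), evaluation $L\otimes\RR\to\CC$ is injective at each point of $K$, so it is bounded below uniformly on $K$. If $w\in W_1$ and $wK$ meets $K$, then $w\beta-\beta\in L$ has a bounded value at some point of $K$. Letting $\beta$ run through a basis of $\bV$, we see that such $w$ lie in finitely many cosets of $W_0$. It remains to show that $W_0$ acts properly discontinuously on $\hO$.

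Write $(f\wedge g)(\xi)=(\xi|g)f-(\xi|f)g$. For $w\in W_0$, the operator $w-1$ takes values in $V\cap V^\perp=V_0$ and kills $V+V^\perp=V_0^\perp$. Since $w$ is an isometry, $w-1$ is given by an element of $\bigwedge^2V_0$. So $W_0$ is trivial if $\dim V_0\le1$. In particular $W$ is finite if $L=0$.

In the remaining case a basis $\tau_1,\tau_2$ of $L$ is a basis of $V_0$. The group $W_0$ is central in $W$ and consists of operators $1+t\,\tau_1\wedge\tau_2$. By the same argument, an element of $W_1$ has the form
\[
\exp(\xi_1\wedge\tau_1+\xi_2\wedge\tau_2+t\,\tau_1\wedge\tau_2),
\]
where $\xi_1,\xi_2\in V$ pair integrally with $W\alpha$. The commutator of two such elements lies in $W_0$ and has $t=\pm\big((\xi_1|\xi_2')-(\xi_2|\xi_1')\big)\in\QQ$.

The transfer $W\to W_1/[W_1,W_1]$ raises elements of $W_0$ to the power $|\bW|$. Its image is a torsion group, since $W$ is generated by involutions. Hence $t\in\QQ$ for all elements of $W_0$. As a subgroup of the finitely generated nilpotent group $W_1$, the group $W_0$ is finitely generated. So it is cyclic.

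Finally, $1+t\,\tau_1\wedge\tau_2$ moves a point $z\in\hO$ by $\pm t$ times the gradient of the period $\tau_1(z)\tau_2-\tau_2(z)\tau_1$. This period is non-zero and vanishes at $z$, so its gradient is non-zero. Therefore $W_0$ acts properly discontinuously.
\qed

\subsection{Proof of Theorem \ref{t2}, a)}
Here $\Per=\CC\oplus V$, and $Z$ takes values in $V^*$. Let $f$ be an invariant meromorphic function on $\Omega$. Take a pair $\alpha,\beta$ as in Proposition \ref{prop:acc}, a), and regard $Y=\alpha\wedge\beta\in\mathfrak{so}(V)$ as a linear vector field. On the mirror of each root \eqref{dihedral}, $Y$ is normal to the mirror. So $Yf$ vanishes there, away from the poles of $f$. These mirrors accumulate in the connected set $\Omega$, whereas the zeros and poles of a non-zero meromorphic function form a locally finite divisor. Hence $Yf=0$.

The elements of $\mathfrak{so}(V)$ that kill $f$ thus form a non-zero $W$-invariant subspace. By Lemma \ref{le:group}, c) it is $O(V)$-invariant, so it is all of $\mathfrak{so}(V)$. Therefore $df\wedge dq=0$.

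The form \eqref{form} is homogeneous of degree $D-1$ with respect to $E$. So $E$ acts on $\Per$ and commutes with $W$, and $E\alpha=\frac{1-D}2\alpha$ for each root. In particular $D\ne1$, and $(q|g)=\frac4{1-D}Eg$ for every function $g$. Comparing with \eqref{form} and using $Eq=(1-D)q$, we get
\begin{equation}\label{q}
\partial_iq=-\frac{4\eta_i}{1-D},\qquad q=-\frac{4(E,\one)}{(1-D)^2}.
\end{equation}
This completes the proof.\qed

\section{Finite monodromy}
In this section we prove Theorem \ref{t2}, b). The examples of Section \ref{sec:examples} have invertible period maps, so assume conversely that $Z$ is invertible. Then no mirror meets $\Omega$. By Theorem \ref{t1}, $W$ is a finite irreducible Coxeter group of rank $N$ with root system $R$, and $|R|=Nh$. We use the standard facts and tables of \cite{Bo}.

\begin{proposition}\label{prop:lines}
There are basic invariants as in {\rm(S)} or {\rm(D)} such that the pullback of $p$ is at most linear in $\lambda$, and the pullbacks of the others do not depend on $\lambda$.
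\end{proposition}
The proof occupies Sections \ref{sec:deg}--\ref{sec:class}.

\subsection{Degrees of the roots}\label{sec:deg}
Since $c$ has finite order, each $f\in V$ has a Puiseux expansion at $\lambda=\infty$ with coefficients holomorphic in $b$. Let $\deg f$ be its largest exponent.

The product of all roots is invariant, so it is a polynomial in $\lambda$. It has no zeros off the discriminant. At a ramification point only one pair $\pm\alpha$ vanishes, since any other mirror through that point would meet $\Omega$. So the product has exactly $N$ simple zeros, and
\begin{equation}\label{sum}
\sum_{\alpha\in R}\deg\alpha=N .
\end{equation}

We have $\det(1-c)=\det(\alpha_i|\alpha_j)\ne0$. So the eigenvalues of $c$ are $e^{\pm2\pi\ii\nu}$ with $0<\nu\le\frac12$, and no exponent is an integer. For a root $\alpha$, let $\nu(\alpha)$ be the least $\nu$ that occurs in its decomposition into eigenvectors.

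\begin{lemma}\label{le:low}
Every root satisfies $\deg\alpha\ge-\nu(\alpha)$.
\end{lemma}
\begin{proof}
By \eqref{form}, $(f|g)\ne0$ implies $\deg f+\deg g\ge-1$. Let $f$ and $g$ be the components of $\alpha$ with eigenvalues $e^{2\pi\ii\nu}$ and $e^{-2\pi\ii\nu}$, where $\nu=\nu(\alpha)$. They are complex conjugate with respect to the positive definite real form spanned by $R$, so $(f|g)\ne0$. Each is a subseries of $\alpha$. If $\deg\alpha<0$, then $\deg f\le\nu-1$, and so $\deg\alpha\ge\deg g\ge-\nu$.
\end{proof}

Let $R^-$ be the set of roots of negative degree, and let $U$ be its span. Then $U$ is $c$-stable, $R^-=R\cap U$ is a parabolic subsystem, and $U\neq V$ by \eqref{sum}. Let $d$ be the largest order of an eigenvalue of $c$ on $V/U$. For $\alpha\notin R^-$ the number $e^{2\pi\ii\deg\alpha}$ is such an eigenvalue, so $\deg\alpha\ge1/d$. Therefore
\begin{equation}\label{ineq}
N\ \ge\ \frac{Nh-|R^-|}{d}-\sum_{\alpha\in R^-}\nu(\alpha).
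\end{equation}

Suppose first that $R^-$ is empty. Some basic invariant is non-zero on any given eigenvector, so $d$ divides one of the degrees of $W$, and $d\le h$. Then \eqref{sum} forces $\deg\alpha=1/h$ for all $\alpha$. An invariant of degree $j$ pulls back to a polynomial in $\lambda$ of degree at most $j/h$. This is case (S) of Proposition \ref{prop:lines}. From now on $R^-$ is not empty.

Suppose that $W$ is a Weyl group. Rescale $R$ to a crystallographic root system, with root lattice $Q$ and weight lattice $P$. The $\ZZ$-span of the $\alpha_i$ is $W$-stable, so it equals $Q$, and similarly for the coroots. Hence $\det(1-c)=[P:Q]$. Since $(1-c)P\subset Q$, we obtain
\begin{equation}\label{PQ}
(1-c)P=Q .
\end{equation}

\subsection{Exceptional groups}
We show that \eqref{ineq} fails for the exceptional groups. Put $k=\dim V/U$, and let $\Phi_j$ denote the $j$-th cyclotomic polynomial.

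For $E_6,E_7,E_8,F_4$ we claim that $\nu(\alpha)\le\frac16$ for every root. The span of the $c$-orbit of $\alpha$ is a rational subspace, so $1/\nu(\alpha)$ is the largest order of an eigenvalue on it. Suppose that this order is at most $5$. Then all the orders are prime powers, and each cyclotomic factor contributes a prime to $\det(1-c)$.

This is impossible for $E_8$ and $F_4$, where the determinant is $1$. For $E_7$ there is a single factor $\Phi_2$ or $\Phi_4$, and for $E_6$ a single factor $\Phi_3$. By \eqref{PQ}, $(1-c)^{-1}\alpha$ is then a weight, of norm $\frac12$ or $1$ for $E_7$ and of norm $\frac23$ for $E_6$. But the minimal norms of non-zero weights are $\frac32$ and $\frac43$. This proves the claim. It also shows that $\dim U\ge2$.

Rationality gives $d\le2,6,6,12,12,18$ for $k=1,\dots,6$. A simply laced root system of rank $2,\dots,7$ has at most $6,12,24,40,72,126$ roots. A parabolic subsystem of $F_4$ of rank $2$ or $3$ has at most $8$ or $18$ roots. The right side of \eqref{ineq} therefore has the following lower bounds.
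\[
\begin{array}{c|cccccc}
k&1&2&3&4&5&6\\ \hline
E_8&36&16&80/3&14&17&12\\
E_7&15&23/3&13&15/2&9&\\
E_6&28/3&*&8&*&&\\
F_4&12&16/3&&&&
\end{array}
\]
All of them exceed $N$. For the two starred entries we use $\det(1-c)=3$.

If $k=4$, then the characteristic polynomial of $c$ on $U$ is $\Phi_6$. On $V/U$ it is then $\Phi_3\Phi_6$, and the bound is $66/6-1=10$.

If $k=2$, then the characteristic polynomial on $V/U$ is $\Phi_3$ or $\Phi_6$. In the first case the bound is $48/3-4=12$. In the second case $\det(1-c|_U)=3$. By \eqref{PQ}, $(1-c)^{-1}$ maps the root lattice of $R^-$ into its weight lattice, so $3$ divides the index of one in the other. This excludes the types $D_4$ and $A_4$. Hence $|R^-|\le14$, and the bound is $22/3>6$.

For $H_3$ and $H_4$ we use only $\nu(\alpha)\le\frac12$. If $k=1$, then $d=2$, and the bounds are $20/2-5=5$ for $H_3$ and $90/2-15=30$ for $H_4$. For $H_3$ with $k=2$, the element $c$ lies in the centralizer $(\ZZ/2)^3$ of a reflection. So $d=2$, and the bound is $13$. For $H_4$ with $k=2,3$ we have $\cos(2\pi/d)\in\QQ(\sqrt5)$, so $d\le10$. Since $|R^-|\le10$, the bound is $110/10-5=6$. Again all bounds exceed $N$.

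\subsection{Classical groups}\label{sec:class}
We treat $A_3$ as $D_3$. In this subsection the \emph{weights} are the standard coordinates $z_0,\dots,z_N$ in type $A$, and $\pm z_1,\dots,\pm z_N$ in types $B$ and $D$. The element $c$ permutes them and has no fixed vector. So in type $A$ they form one cycle. In types $B$ and $D$ each cycle is stable under $-1$ and contributes a factor $2$ to $\det(1-c)$. Hence there is one cycle in type $B$, and there are two in type $D$.

Call two weights \emph{equivalent} if they are equal or their difference has negative degree. A root that is a difference of two weights in a cycle of length $l$ has $\nu=1/l$. Suppose that the weights of this cycle have positive degree and fall into classes of size $\sigma$. Then $c^{l/\sigma}$ preserves each class, so all positive exponents in these weights are multiples of $\sigma/l$. We now estimate the sum \eqref{sum}, using Lemma \ref{le:low} for the roots of negative degree.

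\emph{Type $A_N$, $N\ge4$.} Here $2\le\sigma\le(N+1)/2$. There are $(N+1)(\sigma-1)$ roots of negative degree and $(N+1)(N+1-\sigma)$ others. The sum is at least
\[
\sigma(N+1-\sigma)-(\sigma-1)=N+(\sigma-1)(N-1-\sigma)>N,
\]
a contradiction.

In types $B$ and $D$, consider a cycle of length $2m$ and of positive degree. No weight in it is equivalent to its negative, so $\sigma$ is an odd divisor of $m$. The roots $\pm z_i\pm z_j$ formed inside this cycle contribute at least
\begin{equation}\label{inner}
\frac{\sigma(2m-1-\sigma)-(\sigma-1)}2=m-1+\frac{(\sigma-1)(2m-\sigma-3)}2\ \ge\ m-1 .
\end{equation}

\emph{Type $B_N$.} The $2N$ remaining roots contribute at least $\sigma$. So $\sigma=1$ and $R^-$ is empty, a contradiction.

\emph{Type $D_N$.} Let the cycles have lengths $2m$ and $2m'$, where $m+m'=N$. There are $4mm'$ \emph{mixed} roots $z-z'$, with $z$ in the first cycle and $z'$ in the second. We distinguish three cases.

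(i) One cycle, say the second, has negative degree. Its $2m'(m'-1)$ inner roots contribute at least $-(m'-1)$, and the mixed roots contribute at least $2m'\sigma$. With \eqref{inner}, the sum is at least $N+2m'(\sigma-1)$. Hence $\sigma=1$ and all the estimates are equalities. So $m$ of the $z_i$ have degree $1/(2m)$, and the others have negative degree. It follows that $e_m$ has degree at most $1$ in $\lambda$, and that all other basic invariants have degree less than $1$. This is case (D) of Proposition \ref{prop:lines}, or case (S) if $m=N-1$.

(ii) Both cycles have positive degree, and no class meets both. Let $m\ge m'$. Each mixed root has degree at least $1/(2m)$. One of the two roots $z\pm z'$ has degree at least $\deg z'\ge1/(2m')$. So the mixed roots contribute at least $N$, and the sum is at least $2N-2>N$.

(iii) Both cycles have positive degree, and some class meets both. Then every class does, in $\sigma$ and $\sigma'$ elements, where we take $\sigma\ge\sigma'$. The number $n=\sigma+\sigma'$ is even and divides $N$. There are $N(2N-1-n)$ roots of positive degree, each of degree at least $n/(2N)$. The inner roots of negative degree contribute at least $-(n-2)/2$. There are $2m\sigma'$ mixed roots of negative degree, each with $\nu\le1/(2m)$, and they contribute at least $-n/2$. So \eqref{sum} gives
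\[
2(n-1)N\le n^2+3n-2 .
\]
This forces $N=4$ and $n=2$ or $4$. Then $R^-$ is parabolic of type $2A_1$ or $A_3$. Triality takes it to the standard subsystem $D_2$ or $D_3$. So, for another choice of the coordinates $z_i$, we are in case (i).

This proves Proposition \ref{prop:lines}.\qed

\subsection{Proof of Theorem \ref{t2}, b)}
The period map induces a local biholomorphism $M\to V^*/W$. It preserves the intersection forms, and the preimage of the mirrors is the discriminant. By Proposition \ref{prop:lines}, it maps each $\lambda$-line to a line in the direction $\partial/\partial p$, with $p=C(b)-A(b)\lambda$ and $A\ne0$. So the canonical coordinates of the structure (S) or (D) pull back to $\widetilde v_i=Av_i$.

Canonical coordinates are orthogonal for the intersection form. Put $y_i=\eta_i^{-1}\partial_i\log A$. By \eqref{form}, the equations $(\log\widetilde v_i|\log\widetilde v_j)=0$ read
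\[
\sum_{l=1}^Nv_l\eta_ly_l^2+y_i+y_j=0,\qquad i\ne j .
\]
Since $N\ge3$, all the $y_i$ equal one function $y$, and $(E,\one)y^2+2y=0$.

By \eqref{form}, a Frobenius structure is determined by its intersection form and its canonical coordinates. If $y=0$, then $A$ is constant, and $M$ is of type (S) or (D).

Otherwise $y=-2/(E,\one)$, and \eqref{q} shows that $A$ is a constant multiple of $q^{-2/(1-D)}$. In particular $EA=-2A$, so $E\widetilde v_i=-\widetilde v_i$. As a function on $V^*$, $\widetilde v_i$ is homogeneous of the same degree $d_p$ as $p$. Hence $d_p(1-D)/2=-1$, and $A$ is a multiple of $q^{d_p}$. Since $A$ does not depend on $\lambda$, we have $d_p>2$. Up to a constant,
\[
v_i(z)=\widetilde v_i(z)/q(z)^{d_p}=\widetilde v_i\big(z/q(z)\big).
\]
These are the canonical coordinates of the structure (I), written in terms of its periods.
\qed

\section{Quantum cohomology}\label{sec:qh}
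It remains to prove Theorem \ref{t4}.

\subsection{Calibrated periods}
Put $H=H^*(X,\CC)$, let $\theta$ act on $H^{2j}$ by $\frac D2-j$, and let $\rho$ be the cup product with $c_1(X)$. We have $c_1(X)\ne0$. Indeed, otherwise $E\bullet$ would differ from a scalar by an operator that raises degrees, and its eigenvalues would coincide.

Let $S=\sum_jS_jz^{-j}$ be the calibration defined by the two-point descendant invariants. The fundamental solutions of \cite{Mi} are
\begin{equation}\label{I}
I^{(n)}=\sum_{j\ge0}(-1)^jS_j\,\widetilde I^{(n+j)},\qquad
\widetilde I^{(n)}(\lambda)=e^{-\rho\partial_\lambda\partial_n}\Big(\frac{\lambda^{\theta-n-1/2}}{\Gamma(\theta-n+\frac12)}\Big).
\end{equation}
For $a\in H$, the gradient of $Z_a=(I^{(n)}a,\one)$ is $-I^{(n+1)}a$. The monodromy at infinity is $c=(-1)^D\zeta e^{2\pi\ii\rho}$, where $\zeta=-e^{-2\pi\ii n}$. Define $\langle a,a'\rangle=\frac1{2\pi}(a,e^{\pi\ii\theta}e^{\pi\ii\rho}a')$.

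We use the following results of Cruz Morales and Milanov \cite[Sections 1.3 and 1.4]{CM}. There is a basis $\beta_1,\dots,\beta_N$ of $H$ in which the Gram matrix of $\langle\ ,\ \rangle$ is upper unitriangular. For $n\notin\frac12+\ZZ$, the monodromy of $I^{(n)}$ around $u_i$ is
\begin{equation}\label{mon}
a\mapsto a-\big(\langle a,\beta_i\rangle-\zeta\langle\beta_i,a\rangle\big)\beta_i .
\end{equation}
Near $u_i$ the vectors fixed by \eqref{mon} give holomorphic solutions. The solution $I^{(n)}\beta_i$ is $(\lambda-u_i)^{-n-1/2}$ times a holomorphic vector whose value at $u_i$ is a non-zero multiple of $\partial_i$. For $n=-1$ the $Z_a$ are periods, and $(Z_a|Z_{a'})=\langle a,a'\rangle+\langle a',a\rangle$.

\subsection{Proof of Theorem \ref{t4}, a)}
Either property would make the mirrors locally finite in $\Omega$. Assume that they are. The eigenvalues of $c$ lie on the unit circle, so by Proposition \ref{prop:acc} the group $\bW$ is finite for every component of $R$.

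Let $H_0$ be the radical of the symmetrization of $\langle\ ,\ \rangle$. The reflection vectors in $H$, that is, the orbits of the $\pm\beta_i$, then have finitely many images in $H/H_0$, and these images span it. Transposing the definition of $\langle\ ,\ \rangle$, we find
\[
H_0=\ker\big(e^{\pi\ii\rho}+(-1)^De^{-\pi\ii\rho}\big).
\]
So $H_0=0$ for even $D$, and $H_0=\ker\rho$ for odd $D$.

Let $\omega$ be an integral ample class. By the divisor equation, $I^{(n)}(t+2\pi\ii\omega,\lambda)=I^{(n)}(t,\lambda)e^{-2\pi\ii\omega}$. The set of reflection vectors is constant on the connected locus where the $u_i$ are distinct. So it is preserved by $e^{2\pi\ii\omega}$. On $H/H_0$ this operator is then unipotent and of finite order, hence trivial. Thus $\omega\in H_0$.

This is absurd for even $D$. For odd $D\ge3$ it gives $c_1(X)\cup\omega=0$. Then $c_1(X)=0$ by the hard Lefschetz theorem, a contradiction.
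\qed

\subsection{Proof of Theorem \ref{t4}, b)}
Now $n=-\frac12-\frac1k$ and $\zeta=e^{2\pi\ii/k}$, so the maps \eqref{mon} are complex reflections of order $k$. We use $W$, $\hM$, $\Sigma_b$ and $\Omega$ for the objects defined by these periods. The covering $\hM$ is ramified to order $k$. The operator $I^{(n+1)}$ is invertible. The residue of its connection at $u_i$ has trace $\frac1k-1$, so its determinant is $(\lambda-u_i)^{1/k-1}$ times a unit. Hence $Z:\hM\to H^*$ is a local biholomorphism. Lemmas \ref{le:near} and \ref{le:exp} and Proposition \ref{prop:liouville} hold with the same proofs.

Choose $\beta=\beta_i$ with a non-zero component in $H^0$. Join two indices $j<l$ when $\langle\beta_j,\beta_l\rangle\ne0$, and let $Y$ be the span of the $\beta_j$ in the connected component of $i$. By \eqref{mon}, $Y$ is invariant, and a proper invariant subspace of $Y$ is fixed pointwise. But $c$ has no fixed vectors, since $k\ge3$. So $Y$ is irreducible.

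As $\rho\beta\ne0$, no non-zero power of $c$ is diagonalizable on $Y$. Let $G$ be the Zariski closure of $W$ in $GL(Y)$. By Lemma \ref{le:group}, a), $G^0$ is irreducible. Consequently no non-empty invariant subset of $\PP(Y)$ lies in a finite union of proper subspaces.

By \eqref{I}, the $H^0$-component of $I^{(n+1)}\beta$ grows like $\lambda^{D/2+1/k-1}$, and this exponent is positive. If $Z_\beta$ decayed for all $b$, its expansion at infinity would have only negative exponents, and so would that of its gradient. We may therefore fix $b$ such that $Y\not\subset U_b$.

Suppose that the mirrors are locally finite in $\Omega$. The orbit of $\CC\beta$ in $\PP(Y)$ is infinite. Let $\Lambda$ be a minimal non-empty closed invariant subset of its set of accumulation points. The hyperplanes of the elements of $\Lambda$ do not meet $\Omega$. The set $\Lambda$ is infinite, so by minimality it has no isolated points. By Lemma \ref{le:near}, its elements have no zeros on $\hM$.

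The decaying elements form an open subset of $\Lambda$. If it were non-empty, finitely many of its translates would cover $\Lambda$. Then $\Lambda$ would lie in a finite union of proper subspaces. So no element decays.

We apply Proposition \ref{prop:liouville} with $F$ the determinant on $Y$. It gives $\xi_1,\dots,\xi_l\in\Lambda$ such that, for fixed $x\in\Sigma_b$, the product $\prod_j(w\xi_j)(x)$ is a non-zero constant for $w\in W$. The same then holds for $w\in G$. The derived group $G'$ of $G^0$ is semi-simple and irreducible on $Y$. A regular function without zeros on such a group is constant \cite{Ro}. So $(w\xi_1)(x)=\xi_1(x)$ for all $w\in G'$. The vectors $w\xi_1-\xi_1$ span $Y$. Hence all elements of $Y$ vanish at $x$, which contradicts $\xi_1(x)\ne0$.
\qed

\subsection{Proof of Theorem \ref{t4}, c)}
Take $t=0$, with Novikov variable equal to $1$. The eigenvalues of $E\bullet$ are distinct, and the largest real one is $u=D+1$. Let $\beta$ be the reflection vector of the ray $\lambda>u$, and put $f(\lambda)=(I^{(-2)}\beta,\one)$. The differential equation is real, and its anti-invariant solution at $u$ is unique up to a factor. So, after multiplication by a constant, $f$ is real on the ray. It vanishes at $u$.

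At this point $t$, the class $S_j^T\one$ has complex degree at most $j$. So \eqref{I} gives
\[
f(\lambda)=O\big(\lambda^{(3-D)/2}(\log\lambda)^D\big),
\]
which tends to $0$ because $D\ge4$. By Rolle's theorem, the root $f'=(I^{(-1)}\beta,\one)$ vanishes at some $\lambda_0>u$. Thus a point of the small locus off the discriminant is mapped to a mirror. At that point $Z$ is a local biholomorphism, and the differentials of invariant functions all kill the normal to the mirror. So these functions cannot give coordinates.
\qed

\end{document}
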